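\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ck}[1]{\mathbf{C}^{#1}}
\newcommand{\Cc}[1]{\mathbf{C}_c^{#1}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\Lone}{\mathbf{L}^1}
\newcommand{\Lloc}{\mathbf{L}^1_{\mathbf{loc}}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Oo}{\mathcal{O}(1)}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\co}[1]{\mathopen[#1\mathclose[}
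\newcommand{\oc}[1]{\mathopen]#1\mathclose]}
\newcommand{\oo}[1]{\mathopen]#1\mathclose[}
\DeclareMathOperator{\tv}{TV}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}

\title{A Short Existence Proof for\\
  Non Conservative Products in Fluid Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  \noindent Gas flow in a pipe with irregular geometry leads to a
  balance law whose source is a non conservative product. Colombo,
  Guerra and Holle proved that such laws have global solutions, which
  are limits of solutions for piecewise constant geometries. We give a
  short, self-contained proof of their theorem. A random choice
  scheme, whose waves are defined by linear algebra alone, replaces
  wave front tracking, and the source passes to the limit by dominated
  convergence.

  The argument requires neither genuine nonlinearity nor linear
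  degeneracy, and it shows that the geometry can be sampled on a
  uniform grid.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In a straight pipe of constant section, the state $u$ of a fluid obeys
a system of conservation laws
\begin{equation}
  \label{eq:cl}
  \partial_t u + \partial_x f(u) = 0 \,.
\end{equation}
A kink or a sudden change of section at a point $\bar x$ is modeled by
a jump, from $z^-$ to $z^+$, in a geometric parameter. The jump
produces a prescribed defect in the flux,
\begin{equation}
  \label{eq:junction}
  f\left(u(t,\bar x+)\right) - f\left(u(t,\bar x-)\right)
  = \Xi\left(z^+,z^-,u(t,\bar x-)\right)
  \quad \mbox{for a.e. } t>0 \,.
\end{equation}
Suppose now that the geometry is any function
$\zeta \in \BV(\R;\R^p)$. Let $\cI$ be its jump set, and let
$\mu = v \norm{\mu}$ be the polar decomposition of the non atomic part
of $D\zeta$. Colombo, Guerra and Holle~\cite{CGH} found that the
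problem generated by~\eqref{eq:cl}--\eqref{eq:junction} is
\begin{equation}
  \label{eq:pb}
  \left\{
    \begin{array}{l}
      \displaystyle
      \partial_t u + \partial_x f(u)
      = \sum_{x\in\cI}
      \Xi\left(\zeta(x+),\zeta(x-),u(t,x-)\right) \delta_x
      + D^+_{v}\Xi(\zeta,\zeta,u) \norm{\mu}
      \\
      u(0,x) = u_o(x) \,,
    \end{array}
  \right.
\end{equation}
where
$D^+_v\Xi(z,z,u) = \lim_{s\to0+}
\left(\Xi(z+sv,z,u)-\Xi(z,z,u)\right)/s$. Their main
result~\cite[Theorem~2.2]{CGH} concerns small data and non vanishing
characteristic speeds. It states that~\eqref{eq:pb} has a global
solution, which is a limit of solutions for piecewise constant
geometries.

The proof in~\cite{CGH} has two parts. The first adapts the wave front
tracking of Amadori, Gosse and Guerra~\cite{AGG}, see
also~\cite{GMS}. It involves a generalized Riemann problem,
interaction estimates along Lax curves, simplified solvers and non
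physical fronts, and it refers to~\cite{AGG} for the control of the
number and size of the fronts. The second part adapts a partition to
$\zeta$ by means of Lusin's Theorem and estimates ten error terms. The
sequel~\cite{CGH2} builds on the same tools to obtain well posedness,
for smoother fluxes that may also depend on $\zeta$.

The proof below uses none of these constructions. It rests on three
observations.

First, no Riemann problem has to be solved. We subtract the source
from each jump, split the rest along the eigenvectors of the averaged
Jacobian of $f$, and let the resulting waves hop at random on a
grid. These waves are not exact, so that errors arise when they
separate as well as when they meet. One additional sum in the
interaction potential pays for the separations. The interaction
estimate then reduces to the Lipschitz continuity of the
eigenprojections.

Second, the discrete source can be written as an integral with respect
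to the fixed measure $\norm{D\zeta}$. On dyadic grids the integrand is
bounded and converges almost everywhere, so that the jumps, the Cantor
part and the absolutely continuous part of $\zeta$ are dealt with
together.

Third, one compactness statement covers both the convergence of the
scheme and the convergence of the geometries.

Several ingredients are borrowed. The random choice, the quadratic
potential and the orthogonality argument in Lemma~\ref{lem:random} are
due to Glimm~\cite{Glimm}, whose method was extended to non resonant
sources by Liu~\cite{Liu}. Harten and Lax~\cite{HL} used approximate
Riemann solvers within a random choice scheme. The linearization is of
Roe's type~\cite{Roe}, and the source is subtracted before the
decomposition as in the $f$-wave method~\cite{BLMR}. Counting the
geometry as a family of zero waves, and bounding the waves that cross
a vertical line, are ideas found in~\cite{AGG}. Traces are recovered
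from the left as in~\cite[\S~4.3, Step~2]{CGH}. No result from these
works is invoked in the proof of the main theorem. Besides basic
analysis, it uses only Helly's Theorem and the martingale convergence
theorem.

Section~\ref{sec:main} contains the assumptions and the
statement. Section~\ref{sec:appl}, which is not needed for the main
theorem, discusses gas flow and entropy inequalities. The proofs are
in Section~\ref{sec:tech}.

\section{Assumptions and Main Result}
\label{sec:main}

We write $\norm{\cdot}$ both for the Euclidean norm and for the total
variation measure, $B(u;\delta)$ for an open ball and
$\Delta\zeta(x)$ for $\zeta(x+)-\zeta(x-)$. Functions of bounded
variation are always taken left continuous. The set
$\Omega\subseteq\R^n$ is open, and $\cZ\subseteq\R^p$ contains the
values of $\zeta$ and of its right limits.

We keep the labels of~\cite{CGH}. The flux satisfies:
\begin{itemize}[leftmargin=4em]
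\item[\textbf{(f.1)}] $f\in\Ck2(\Omega;\R^n)$;
\item[\textbf{(f.2)}] $Df(u)$ has real eigenvalues
  $\lambda_1(u)<\dots<\lambda_n(u)$ at each $u\in\Omega$.
\end{itemize}
For $i_o\in\{1,\dots,n-1\}$, set
$A_{i_o}=\{u\in\Omega \colon \lambda_{i_o}(u)<0<\lambda_{i_o+1}(u)\}$.
The defect satisfies:
\begin{itemize}[leftmargin=4em]
\item[\textbf{($\mathbf{\Xi}$.1)}] $\Xi$ is Lipschitz continuous from
  $\cZ\times\cZ$ to $\Ck1(\Omega;\R^n)$;
\item[\textbf{($\mathbf{\Xi}$.3)}] $\Xi(z,z,\cdot)\equiv0$ for all
  $z\in\cZ$;
\item[\textbf{($\mathbf{\Xi}$.4)}] $(z,v,u)\mapsto D^+_v\Xi(z,z,u)$ is
  Lipschitz continuous on $\cZ\times\overline{B(0;1)}\times\Omega$
  and, on this set,
  \[
    \norm{\Xi(z+s\,v,z,u)-s\,D^+_v\Xi(z,z,u)}\le\sigma(s)\,s
  \]
  for small $s>0$, with $\sigma$ non decreasing and $\sigma(0+)=0$.
\end{itemize}
The requirement $\sigma(0+)=0$ is understood in~\cite{CGH}, where it
is used to estimate the term $\mathcal{E}^h_8$, and it is written out
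in~\cite{CGH2}. Two further assumptions of~\cite{CGH} are not needed
here. They are \textbf{(f.3)}, that each field be genuinely nonlinear
or linearly degenerate, and \textbf{($\mathbf{\Xi}$.2)}, a $\Ck2$
bound on $\Xi$.

\begin{definition}[{\cite[Definition~2.1]{CGH}}]
  \label{def:sol}
  A \emph{solution} to~\eqref{eq:pb} is a map
  $u\in\Ck0(\co{0,+\infty};\Lloc(\R;\R^n))$ such that $u(0)=u_o$, each
  $u(t)$ is left continuous and of bounded variation, and
  \begin{equation}
    \label{eq:weak}
    \begin{split}
      -\iint \left(u\,\partial_t\phi+f(u)\,\partial_x\phi\right)
      \dd x\dd t
      ={}& \sum_{x\in\cI}\int
      \Xi\left(\zeta(x+),\zeta(x),u(t,x)\right)\phi(t,x)\dd t
      \\
      &+\iint D^+_{v(x)}\Xi\left(\zeta(x),\zeta(x),u(t,x)\right)
      \phi(t,x)\dd\!\norm{\mu}\!(x)\dd t
    \end{split}
  \end{equation}
  for every $\phi\in\Cc1(\oo{0,+\infty}\times\R;\R)$.
\end{definition}

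The parameter $h$ ranges over $1,1/2,1/4,\dots$ We approximate $\zeta$
by sampling it:
\begin{equation}
  \label{eq:zetah}
  \zeta^h(x)=\zeta\left(h\lceil x/h\rceil\right)
  \ \mbox{ if } \abs{x}\le 1/h \,,
  \qquad
  \zeta^h(x)=\zeta(\pm1/h) \ \mbox{ if } \pm x>1/h \,.
\end{equation}
Each $\zeta^h$ is left continuous and piecewise constant, with
finitely many jumps, and takes values in $\zeta(\R)$. Moreover,
$\tv(\zeta^h)\le\tv(\zeta)$ and $\zeta^h\to\zeta$ in $\Lloc$. Thus,
the next statement contains~\cite[Theorem~2.2]{CGH}.

\begin{theorem}
  \label{thm:main}
  Assume \textbf{(f.1)}, \textbf{(f.2)}, \textbf{($\mathbf{\Xi}$.1)},
  \textbf{($\mathbf{\Xi}$.3)} and \textbf{($\mathbf{\Xi}$.4)}. Given
  $\bar u\in A_{i_o}$ and $\bar z\in\cZ$, there is $\delta>0$ such
  that, whenever
  \begin{equation}
    \label{eq:small}
    u_o(\R)\subseteq B(\bar u;\delta)\,,\quad \tv(u_o)<\delta\,,\quad
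    \zeta(\R)\subseteq B(\bar z;\delta)\,,\quad \tv(\zeta)<\delta\,,
  \end{equation}
  the following holds.
  \begin{enumerate}[label=\textbf{(\arabic*)}]
  \item For every $h$, we have $\tv(\zeta^h)<\delta$ and
    problem~\eqref{eq:pb} with $\zeta^h$ in place of $\zeta$ has a
    solution $u^h$. At each jump point $\bar x$ of $\zeta^h$, it
    satisfies~\eqref{eq:junction} with $z^\pm=\zeta^h(\bar x\pm)$.
  \item Problem~\eqref{eq:pb} has a solution $u_*$ and, along a
    sequence $h\to0$, $u^h(t)\to u_*(t)$ in $\Lloc(\R;\R^n)$ for every
    $t\ge0$.
  \end{enumerate}
\end{theorem}

\section{Applications}
\label{sec:appl}

\subsection{Isentropic Gas with a General Pressure Law}

Let $u=(\rho,q)$ and $f(u)=\left(q,\,q^2/\rho+p(\rho)\right)$, with
$p$ of class $\Ck2$. In a small neighborhood $\Omega$ of a subsonic
state, the eigenvalues $q/\rho\mp\sqrt{p'(\rho)}$ have opposite
signs. Hence Theorem~\ref{thm:main} applies without the convexity of
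$p$ assumed in~\cite[\S~3.1]{CGH}. For instance, let $\zeta=\Gamma'$
be the unit tangent to a curved pipe, and take the kink condition
$\Xi=(0,-\gamma\norm{z^+-z^-}q)$ of~\cite{HR}, with $\gamma>0$. The
assumptions on $\Xi$ hold with $\sigma\equiv0$ and, where $\Gamma$ is
smooth, the momentum source is the curvature term
$-\gamma\norm{\Gamma''}q$ found in~\cite{CGH}.

\subsection{Entropy Inequalities}

Neither Definition~\ref{def:sol} nor~\cite[Theorem~2.2]{CGH} includes
an entropy condition, and the linearized waves used for
Theorem~\ref{thm:main} do not enforce one. In the classical setting,
the same proof can be run with the Lax waves of~\eqref{eq:cl}. It then
gives solutions $u^h$ that are entropic between the junctions, as
front tracking does.

\begin{theorem}
  \label{thm:entropy}
  In Theorem~\ref{thm:main}, assume also that $f$ is smooth and
  satisfies~\textbf{(f.3)}. Let $\eta$ be a smooth entropy
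  for~\eqref{eq:cl}, with $D^2\eta>0$ and flux $\psi$. Then $\delta$,
  $u^h$ and $u_*$ can be chosen so that, for a constant $C$ and in the
  sense of distributions,
  \[
    \partial_t\eta(u^h)+\partial_x\psi(u^h)\le C\,\|D\zeta^h\| \,,
    \qquad
    \partial_t\eta(u_*)+\partial_x\psi(u_*)\le C\norm{D\zeta} .
  \]
\end{theorem}

\noindent The proof is in \S~\ref{sub:entropy}.

\section{Technical Details}
\label{sec:tech}

The symbol $\Oo$ stands for a quantity bounded in terms of $f$, $\Xi$
and $\bar u$ only.

\subsection{Preliminary Results}
\label{sub:prelim}

Let $\cB=\overline{B(\bar u;r)}\subset A_{i_o}$. For
$\bu=(u^-,u^+)\in\cB^2$, set
\[
  \mathbb{A}(\bu)=\int_0^1Df\left(u^-+s(u^+-u^-)\right)\dd s \,,
  \quad\mbox{so that}\quad
  \mathbb{A}(\bu)\,(u^+-u^-)=f(u^+)-f(u^-) \,.
\]
This matrix is Lipschitz continuous in $\bu$ and close to
$Df(\bar u)$. Hence, for $r$ small, it has $i_o$ negative and $n-i_o$
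positive simple eigenvalues. We call them
$\Lambda_{-i_o},\dots,\Lambda_{-1}$ and
$\Lambda_1,\dots,\Lambda_{n-i_o}$, and we add $\Lambda_0\equiv0$. For
$r$ small and suitable $c,\hat\lambda>0$, we have for all
$\bu,\bu'\in\cB^2$
\begin{equation}
  \label{eq:speeds}
  \Lambda_\alpha(\bu)>\Lambda_\beta(\bu') \ \mbox{ if }\alpha>\beta\,,
  \qquad
  c\le\abs{\Lambda_\alpha(\bu)}<\hat\lambda \ \mbox{ if }\alpha\ne0\,.
\end{equation}
The inverse $\mathbb{A}^{-1}$ and the eigenprojections $P_\alpha$,
$\alpha\ne0$, are Lipschitz continuous on $\cB^2$. Moreover,
by~\textbf{($\mathbf{\Xi}$.1)} and~\textbf{($\mathbf{\Xi}$.3)},
\begin{equation}
  \label{eq:Xi}
  \norm{\Xi(z^+,z^-,\cdot)}_{\Ck1(\cB)}\le\Oo\norm{z^+-z^-} .
\end{equation}

Fix $h$. For $j\in\mathbb{Z}$, put $x_j=jh$ and
$\Xi_j=\Xi\left(\zeta^h(x_j+),\zeta^h(x_j),\cdot\right)$. Given states
$u_j\in\cB$ on the cells $\oc{x_{j-1},x_j}$, let
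$\bu_j=(u_j,u_{j+1})$. The \emph{waves} at the node $j$ are the
vectors
\begin{equation}
  \label{eq:waves}
  w_{j,0}=\mathbb{A}(\bu_j)^{-1}\,\Xi_j(u_j) \,,
  \qquad
  w_{j,\alpha}=P_\alpha(\bu_j)\left(u_{j+1}-u_j-w_{j,0}\right)
  \quad(\alpha\ne0)\,.
\end{equation}
Their \emph{speeds} are
$\lambda_{j,\alpha}=\Lambda_\alpha(\bu_j)$. Their \emph{strengths} are
$a_{j,0}=\|\Delta\zeta^h(x_j)\|$ and
$a_{j,\alpha}=\norm{w_{j,\alpha}}$ for $\alpha\ne0$. Then
$\norm{w_{j,0}}\le\Oo\,a_{j,0}$ and
\begin{equation}
  \label{eq:sums}
  \sum_\alpha w_{j,\alpha}=u_{j+1}-u_j \,,
  \qquad
  \sum_\alpha\lambda_{j,\alpha}\,w_{j,\alpha}
  =f(u_{j+1})-f(u_j)-\Xi_j(u_j) \,.
\end{equation}

\subsection{The Scheme for the Piecewise Constant Geometry}
\label{sub:scheme}

One step of the scheme depends on a number
$\theta\in[-\hat\lambda,\hat\lambda]\setminus\{0\}$. Give each wave
the displacement
\[
  \kappa_{j,\alpha}=1 \ \mbox{ if } 0<\theta<\lambda_{j,\alpha}\,,
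  \qquad
  \kappa_{j,\alpha}=-1 \ \mbox{ if } \lambda_{j,\alpha}<\theta<0\,,
  \qquad
  \kappa_{j,\alpha}=0 \ \mbox{ otherwise.}
\]
For fixed $\theta$, the displacement is a non decreasing function of
the speed, and any two displacements differ by at most $1$. A wave
\emph{moves} if its displacement is not $0$, and \emph{stays}
otherwise. Zero waves always stay. Let $m_j$ be the sum of the moving
waves at the node $j$. The new states are
\begin{equation}
  \label{eq:step}
  u_j'=u_j-m_{j-1} \ \mbox{ if }\theta>0\,,
  \qquad
  u_j'=u_j+m_j \ \mbox{ if }\theta<0\,.
\end{equation}
A prime marks the quantities computed from these states.

\subsubsection{Interaction Estimates}

Call $M_j$ and $S_j$ the total strengths of the moving and of the
staying waves at the node $j$. The waves that arrive at $j$ come from
$j^*=j-\sgn\theta$. Define
\[
  \cD=\sum_jS_j\left(M_j+M_{j^*}\right) ,
  \qquad
  \tilde a_{j,\alpha}
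  =\sum_{l\colon l+\kappa_{l,\alpha}=j}a_{l,\alpha} \,.
\]
Thus $\cD$ accounts for the pairs of waves that separate or meet in
this step, while $\tilde a$ results from displacing the strengths
without changing them.

\begin{lemma}
  \label{lem:inter}
  If all $u_j$ and $u_j'$ are in $\cB$, then
  $a'_{j,\alpha}\le\tilde a_{j,\alpha}+e_{j,\alpha}$, where
  $e_{j,\alpha}\ge0$ and $\norm{e}_{\ell^1}\le\Oo\,\cD$.
\end{lemma}

\begin{proof}
  For $\alpha=0$ take $e_{j,0}=0$. Let $b_j=u_{j+1}-u_j-m_j$ be the
  sum of the staying waves, so that $\norm{b_j}\le\Oo\,S_j$.
  By~\eqref{eq:step},
  \[
    \begin{array}{lll}
      \bu_j'-\bu_j=-(m_{j-1},m_j)\,,\quad
      &\bu_j'-\bu_{j^*}=(b_{j-1},b_j)\quad
      &\mbox{if }\theta>0\,,
      \\[2pt]
      \bu_j'-\bu_j=(m_j,m_{j+1})\,,
      &\bu_j'-\bu_{j^*}=-(b_j,b_{j+1})\quad
      &\mbox{if }\theta<0\,.
    \end{array}
  \]
  In both cases $u'_{j+1}-u'_j=b_j+m_{j^*}$. By~\eqref{eq:Xi},
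  $\|w'_{j,0}-w_{j,0}\|\le\Oo\,a_{j,0}\,\|\bu_j'-\bu_j\|$, and
  $a_{j,0}\le S_j$. Hence, for $\alpha\ne0$, the Lipschitz continuity
  of $P_\alpha$ gives
  \begin{align*}
    w'_{j,\alpha}
    ={}& P_\alpha(\bu_j')\,(b_j-w'_{j,0})+P_\alpha(\bu_j')\,m_{j^*}
    \\
    ={}& P_\alpha(\bu_j)\,(b_j-w_{j,0})+P_\alpha(\bu_{j^*})\,m_{j^*}
         +\Oo\left[S_j(M_j+M_{j^*})+M_{j^*}(S_j+S_{j^*})\right] .
  \end{align*}
  In the last line, the first term is $w_{j,\alpha}$ if this wave
  stays, and $0$ otherwise. The second is $w_{j^*,\alpha}$ if this
  wave moves, and $0$ otherwise. Their norms add up to
  $\tilde a_{j,\alpha}$. The sum over $j$ of the square brackets is
  $2\cD$.
\end{proof}

\subsubsection{Stability}

Start from $u_j^0=u_o(x_j)$, and obtain $(u_j^{k+1})$ from $(u_j^k)$
by~\eqref{eq:step} with $\theta=\theta_k$. A superscript $k$ refers to
this step. Introduce
\begin{equation}
  \label{eq:VQ}
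  V=\sum_{j,\alpha}a_{j,\alpha} \,,
  \qquad
  Q=\sum_{j<l,\ \alpha\ge\beta}a_{j,\alpha}\,a_{l,\beta}
  +\sum_{j\le l,\ \alpha>\beta}a_{j,\alpha}\,a_{l,\beta} \,.
\end{equation}
The first sum in $Q$ pays for waves that meet, the second for waves
that separate.

\begin{lemma}
  \label{lem:stab}
  There is $\delta>0$ such that, under~\eqref{eq:small}, for all $h$
  and all sequences $(\theta_k)$ the states $u_j^k$ remain in $\cB$
  and
  \begin{equation}
    \label{eq:stab}
    \sup_kV^k\le\Oo\,\delta \,,
    \qquad
    \sup_l\,\sum_kM_l^k\le\Oo\,\delta \,.
  \end{equation}
\end{lemma}

\begin{proof}
  Clearly $V(\tilde a)=V(a)$. We claim that
  \begin{equation}
    \label{eq:drop}
    Q(\tilde a)\le Q(a)-\cD \,.
  \end{equation}
  Indeed, $Q(\tilde a)$ is given by the sums in~\eqref{eq:VQ}, with
  the conditions on $j,l$ imposed instead on $j+\kappa_{j,\alpha}$ and
  $l+\kappa_{l,\beta}$.

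  No new pair enters either sum. For $\alpha>\beta$, this is because
  $\kappa_{j,\alpha}\ge\kappa_{l,\beta}$ by~\eqref{eq:speeds}. For
  $\alpha=\beta$, the inequality
  $j+\kappa_{j,\alpha}<l+\kappa_{l,\alpha}$ forces $j\le l$, and it
  excludes $j=l$.

  On the other hand, $\cD$ is the sum of $a_{j,\alpha}\,a_{l,\beta}$
  over the pairs with $\kappa_{j,\alpha}>\kappa_{l,\beta}$ and
  $l\in\{j,j+1\}$. By~\eqref{eq:speeds}, such a pair has
  $\alpha\ge\beta$. If $l=j+1$, it leaves the first sum. If $l=j$,
  then $\alpha>\beta$ and it leaves the second sum. This
  proves~\eqref{eq:drop}.

  Suppose that the old and the new states are in $\cB$ and that
  $V\le1$. The quadratic form $Q$ has coefficients in $[0,2]$, so that
  Lemma~\ref{lem:inter} gives
  $Q'\le Q(\tilde a)+4V\norm{e}_{\ell^1}+2\norm{e}_{\ell^1}^2$. Since
  $\cD\le V^2$, there is $C_1\ge1$, with $C_1=\Oo$, such that
  \[
    V'\le V+C_1\cD \,,\qquad Q'\le Q-\cD+C_1V\cD \,.
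  \]
  Therefore $\Upsilon=V+4C_1Q$ satisfies
  \begin{equation}
    \label{eq:Ups}
    \Upsilon'\le\Upsilon-C_1\cD
    \qquad\mbox{whenever } V\le1/(2C_1) \,.
  \end{equation}

  Initially $\Upsilon^0\le\Oo\,\delta$. Assume inductively that the
  $u_j^k$ are in $\cB$, that they tend to $u_o(-\infty)$ as
  $j\to-\infty$, and that $\Upsilon^k\le\Upsilon^0$. The $m_j^k$ are
  summable, so the $u_j^{k+1}$ have the same limit. Moreover,
  by~\eqref{eq:sums} and~\eqref{eq:step},
  $\|u_j^{k+1}-\bar u\|\le\delta+\Oo\,V^k\le\Oo\,\delta$. For $\delta$
  small, the new states are in $\cB$ and~\eqref{eq:Ups} applies, which
  closes the induction. We obtain $V^k\le\Upsilon^0$ and
  $\sum_k\cD^k\le\Upsilon^0$.

  Finally, fix $l$ and consider the strength of the waves that have
  not yet gone past this node,
  \[
    F=\sum_{j\le l,\ \alpha>0}a_{j,\alpha}
    +\sum_{j\ge l,\ \alpha<0}a_{j,\alpha} \,.
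  \]
  Waves with $\alpha>0$ move only to the right, and those with
  $\alpha<0$ only to the left, so $F(\tilde a)=F(a)-M_l$. By
  Lemma~\ref{lem:inter}, $M_l^k\le F^k-F^{k+1}+\Oo\,\cD^k$. Summing
  over $k$ completes the proof.
\end{proof}

\subsubsection{Consistency}

Set $\tau=h/(2\hat\lambda)$, $t_k=k\tau$ and
\begin{equation}
  \label{eq:Uh}
  U^h(t,x)=u_j^k
  \quad\mbox{for }(t,x)\in\co{t_k,t_{k+1}}\times\oc{x_{j-1},x_j} \,.
\end{equation}
Let the $\theta_k$ be independent and uniformly distributed in
$[-\hat\lambda,\hat\lambda]$. If $X_j^k$ is a function of
$\theta_0,\dots,\theta_k$, we denote by $\overline{X}{}_j^k$ its
average with respect to $\theta_k$. We also write
$\phi_j^k=\phi(t_k,x_j)$.

\begin{lemma}
  \label{lem:random}
  For each $h$, let $X_j^k$ be Borel functions of
  $\theta_0,\dots,\theta_k$ with $\sum_j\|X_j^k\|\le\Oo$. Then, almost
  surely,
  \[
    \lim_{h\to0}\ h\sum_{k,j}\phi_j^k\,
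    \bigl(X_j^k-\overline{X}{}_j^k\bigr)=0
    \qquad\mbox{for all }\phi\in\Cc0(\R^2;\R) \,.
  \]
\end{lemma}

\begin{proof}
  Let $\phi$ be supported in $[-N,N]^2$, with $N$ a positive integer,
  and put $Y_k=h\sum_j\phi_j^k\,(X_j^k-\overline{X}{}_j^k)$. At most
  $\Oo\,N/h$ of the $Y_k$ are not zero, and
  $\norm{Y_k}\le\Oo\,h\norm{\phi}_{\Ck0}$. They are orthogonal,
  because $Y_k$ has zero average in $\theta_k$ and the earlier ones do
  not depend on $\theta_k$. Hence
  $\mathbb{E}\norm{\sum_kY_k}^2\le\Oo\,Nh\norm{\phi}^2_{\Ck0}$. These
  bounds are summable over the dyadic values of $h$, so that
  $\sum_kY_k\to0$ almost surely. Apply this, for each $N$, to a
  countable dense set of functions $\phi$. The uniform bound
  $\norm{\sum_kY_k}\le\Oo\,N\norm{\phi}_{\Ck0}$ extends the conclusion
  to all $\phi$.
\end{proof}

The next definition lists all that is needed to pass to the limit.

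\begin{definition}
  \label{def:approx}
  A sequence of Borel maps $U^h\colon\co{0,+\infty}\times\R\to\cB$ is
  an \emph{$L$--approximation} for $(\zeta,u_o)$ if, as $h\to0$:
  \begin{enumerate}[label=\textbf{(A.\arabic*)},leftmargin=4em]
  \item\label{A1} $U^h(0)\to u_o$ in $\Lloc$ and, for all $t,s\ge0$,
    \[
      \tv\bigl(U^h(t)\bigr)\le L \,,\qquad
      \|U^h(t)-U^h(s)\|_{\Lone}\le L\left(\abs{t-s}+h\right) ;
    \]
  \item\label{A2} for each $T>0$ and each compact interval $J$,
    uniformly for $y<x$ in $J$,
    \[
      \int_0^T\|U^h(t,x)-U^h(t,y)\|\dd t
      \le L\abs{J}+L\,T\,\|D\zeta^h\|(\co{y,x})+o(1) \,;
    \]
  \item\label{A3} for each $\phi\in\Cc1(\oo{0,+\infty}\times\R;\R)$,
    \[
      -\iint\bigl(U^h\partial_t\phi+f(U^h)\,\partial_x\phi\bigr)
      \dd x\dd t
      -\sum_j\int\Xi_j\bigl(U^h(t,x_j)\bigr)\,\phi(t,x_j)\dd t
      \to0 \,.
    \]
  \end{enumerate}
\end{definition}

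\begin{proposition}
  \label{prop:scheme}
  Let $\delta$ be as in Lemma~\ref{lem:stab}. There is $L=\Oo$ such
  that every pair $(\zeta,u_o)$ satisfying~\eqref{eq:small} has an
  $L$--approximation.
\end{proposition}

\begin{proof}
  Put
  $X_j^k=\sgn(\theta_k)\,m_j^k
  =\sum_\alpha\kappa^k_{j,\alpha}\,w^k_{j,\alpha}$. A wave with speed
  $\lambda$ moves with probability $\abs{\lambda}\tau/h$. Hence,
  by~\eqref{eq:sums} and~\eqref{eq:speeds},
  \begin{equation}
    \label{eq:means}
    h\,\overline{X}{}_j^k
    =\tau\bigl(f(u_{j+1}^k)-f(u_j^k)-\Xi_j(u_j^k)\bigr) \,,
    \qquad
    h\,\overline{M}{}_j^k\ge c\,\tau\sum_{\alpha\ne0}a^k_{j,\alpha} \,.
  \end{equation}
  Fix a sequence $(\theta_k)$ for which the conclusion of
  Lemma~\ref{lem:random} holds both for $X_j^k$ and for $M_j^k$, and
  define $U^h$ by~\eqref{eq:Uh}.

  Property~\ref{A1} follows from~\eqref{eq:stab}. Indeed,
  $\tv(U^h(t_k))\le\Oo\,V^k$, a step changes $U^h$ by at most
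  $\Oo\,h\,V^k$ in $\Lone$, and
  $\|U^h(0)-u_o\|_{\Lone}\le h\tv(u_o)$.

  In~\ref{A2}, the difference $U^h(t,x)-U^h(t,y)$ is the sum of the
  waves at the nodes in $\co{y,x}$. The zero waves contribute at most
  $\Oo\,T\,\|D\zeta^h\|(\co{y,x})$ to the integral. Choose
  $\phi\in\Cc0(\R^2;[0,1])$ equal to $1$ on $[0,T]\times J$ and
  vanishing for $x$ outside an interval of length $2\abs{J}$.
  By~\eqref{eq:means} and the second bound in~\eqref{eq:stab}, the
  other waves contribute at most
  \[
    \tau\sum_{k,j}\phi_j^k\sum_{\alpha\ne0}a^k_{j,\alpha}
    \le\frac hc\sum_{k,j}\phi_j^k\,\overline{M}{}_j^k
    =\frac hc\sum_{k,j}\phi_j^k\,M_j^k+o(1)
    \le\Oo\left(\abs{J}+h\right)+o(1) \,.
  \]

  The expression in~\ref{A3} equals, by~\eqref{eq:means},
  \[
    \sum_{k,j}(u_j^{k+1}-u_j^k)
    \int_{x_{j-1}}^{x_j}\phi(t_{k+1},x)\dd x
    +\sum_{k,j}\frac h\tau\,\overline{X}{}_j^k
    \int_{t_k}^{t_{k+1}}\phi(t,x_j)\dd t \,.
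  \]
  By~\eqref{eq:step}, the step $k$ adds $-X_j^k$ to one of the two
  cells adjacent to $x_j$. Replace $\phi$ by $\phi_j^k$ in the terms
  containing $X_j^k$ or $\overline{X}{}_j^k$. The error is of order
  $h^2$ at each step, hence of order $h$ in total. What remains is
  $-h\sum_{k,j}\phi_j^k\,(X_j^k-\overline{X}{}_j^k)$, which tends
  to~$0$.
\end{proof}

\subsection{Convergence and Proof of the Main Result}
\label{sub:limit}

Write $\nu=\norm{D\zeta}$, $[x]_h=h\lfloor x/h\rfloor$ and
$I_h(x)=\co{\,[x]_h,[x]_h+h\,}$. Since $\zeta$ is left continuous, the
jump of $\zeta^h$ at $x_j$ is $D\zeta(\co{x_j,x_{j+1}})$ if
$-1/h\le x_j<1/h$, and $0$ otherwise. In particular,
\begin{equation}
  \label{eq:nuh}
  \|D\zeta^h\|\left(\co{y,[x]_h\,}\right)\le\nu(\co{y,x})
  \qquad\mbox{for } y<[x]_h \,.
\end{equation}

\begin{proposition}
  \label{prop:limit}
  Every $L$--approximation for $(\zeta,u_o)$ has a subsequence that
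  converges in $\Lloc$, at every time, to a solution $u$
  to~\eqref{eq:pb}. This solution is a Borel map with values in $\cB$
  and, for all $t,s,T\ge0$ and $y<x$,
  \begin{gather}
    \label{eq:lim1}
    \tv\left(u(t)\right)\le L \,,\qquad
    \norm{u(t)-u(s)}_{\Lone}\le L\abs{t-s} \,,
    \\
    \label{eq:lim2}
    \int_0^T\norm{u(t,x)-u(t,y)}\dd t
    \le L\,(x-y)+L\,T\,\nu(\co{y,x}) \,.
  \end{gather}
\end{proposition}

\begin{proof}
  \textbf{Step 1: Compactness.} By Helly's Theorem and a diagonal
  argument, a subsequence of $U^h(t)$ converges in $\Lloc$ at all
  rational times. By~\ref{A1} it converges at all times. Let $u(t)$ be
  the left continuous representative of the limit. Then $u(0)=u_o$
  and~\eqref{eq:lim1} holds. The averages
  \[
    u_\varepsilon(t,x)
    =\frac1\varepsilon\int_{x-2\varepsilon}^{x-\varepsilon}u(t,y)\dd y
  \]
  are continuous and converge to $u$ at every point as
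  $\varepsilon\to0+$. In particular, $u$ is Borel.

  \smallskip\noindent\textbf{Step 2: Traces.} We claim that
  \begin{equation}
    \label{eq:trace}
    U^h(\cdot,[x]_h)\to u(\cdot,x)\ \mbox{ in }\Lone([0,T];\R^n)
    \qquad\mbox{for every }x\in\R\mbox{ and }T>0 \,.
  \end{equation}
  For $h<\varepsilon$, apply~\ref{A2} with $J=[x-2\varepsilon,x]$ to
  the points $y$ and $[x]_h$, and average over
  $y\in[x-2\varepsilon,x-\varepsilon]$. By~\eqref{eq:nuh} and Step~1,
  \[
    \limsup_{h\to0}\int_0^T\|U^h(t,[x]_h)-u_\varepsilon(t,x)\|\dd t
    \le2L\varepsilon+L\,T\,\nu(\co{x-2\varepsilon,x}) \,.
  \]
  As $\varepsilon\to0$, the right hand side vanishes and
  $u_\varepsilon(\cdot,x)\to u(\cdot,x)$ boundedly, which
  proves~\eqref{eq:trace}. To get~\eqref{eq:lim2}, apply~\ref{A2} with
  $J=[y-\varepsilon,x]$ to the points $[y]_h$ and $[x]_h$. Then
  use~\eqref{eq:nuh} and~\eqref{eq:trace}, letting first $h\to0$ and
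  then $\varepsilon\to0$.

  \smallskip\noindent\textbf{Step 3: The source.} Fix a test function
  $\phi$. For $h$ small, the truncation in~\eqref{eq:zetah} plays no
  role on its support. By~\eqref{eq:Xi}, the nodes with
  $\nu(\co{x_j,x_{j+1}})=0$ do not contribute to the sum in~\ref{A3}.
  This sum therefore equals
  \begin{equation}
    \label{eq:source}
    \iint g_h\bigl(x,U^h(t,[x]_h)\bigr)\,\phi(t,[x]_h)\dd t\dd\nu(x) \,,
    \qquad
    g_h(x,u)=\frac{\Xi\left(\zeta([x]_h+h),\zeta([x]_h),u\right)}
    {\nu\left(I_h(x)\right)} \,.
  \end{equation}
  The functions $g_h(x,\cdot)$ are defined for $\nu$--a.e.~$x$ and,
  again by~\eqref{eq:Xi}, $\norm{g_h(x,\cdot)}_{\Ck1(\cB)}\le\Oo$. We
  claim that for $\nu$--a.e.~$x$ and all $u\in\cB$,
  \begin{equation}
    \label{eq:g}
    g_h(x,u)\to g(x,u)=
    \begin{cases}
      \Xi\left(\zeta(x+),\zeta(x),u\right)/\nu(\{x\})
      &\mbox{if }x\in\cI\,,
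      \\
      D^+_{v(x)}\Xi\left(\zeta(x),\zeta(x),u\right)
      &\mbox{if }x\notin\cI\,.
    \end{cases}
  \end{equation}
  At every $x$ we have $z_h=\zeta([x]_h)\to\zeta(x)$,
  $\zeta([x]_h+h)\to\zeta(x+)$ and $s_h=\nu(I_h(x))\to\nu(\{x\})$.
  This settles the case $x\in\cI$. Next, by the martingale convergence
  theorem~\cite[Theorem~14.2]{Williams}, the $\nu$--averages of a
  $\nu$--integrable function over the dyadic intervals $I_h(x)$
  converge to that function $\nu$--a.e. Applied to the density of
  $D\zeta$ with respect to $\nu$, it gives
  \[
    v_h=D\zeta\left(I_h(x)\right)/s_h\to v(x)
    \qquad\mbox{for $\nu$--a.e. }x\notin\cI \,.
  \]
  At such a point, $s_h\to0$, $\norm{v_h}\le1$ and
  $g_h(x,u)=\Xi(z_h+s_hv_h,z_h,u)/s_h$.
  By~\textbf{($\mathbf{\Xi}$.4)}, this differs by at most
  $\sigma(s_h)$ from $D^+_{v_h}\Xi(z_h,z_h,u)$, which tends to
  $g(x,u)$. Thus~\eqref{eq:g} holds.

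  For $\nu$--a.e.~$x$, by~\eqref{eq:trace} and the uniform Lipschitz
  bound on $g_h(x,\cdot)$, replacing $U^h(t,[x]_h)$ by $u(t,x)$
  changes the time integral in~\eqref{eq:source} by $o(1)$. Dominated
  convergence, in $t$ and then in $x$, shows that~\eqref{eq:source}
  tends to $\iint g\left(x,u(t,x)\right)\phi(t,x)\dd t\dd\nu(x)$. This
  is the right hand side of~\eqref{eq:weak}, since $\nu=\norm{\mu}$
  outside $\cI$. The first term in~\ref{A3} tends to the left hand
  side of~\eqref{eq:weak} by Step~1. Hence $u$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take $\delta$ and $L$ from Proposition~\ref{prop:scheme}. For each
  fixed $h$, the pair $(\zeta^h,u_o)$ satisfies~\eqref{eq:small}.
  Propositions~\ref{prop:scheme} and~\ref{prop:limit}, applied to this
  pair, give a solution $u^h$ that satisfies~\eqref{eq:lim1}
  and~\eqref{eq:lim2} with $\nu=\|D\zeta^h\|$. At a jump point
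  $\bar x$ of $\zeta^h$, use in~\eqref{eq:weak} the test functions
  $\phi_1(t)\,\phi_2\left((x-\bar x)/\varepsilon\right)$ with
  $\phi_2(0)=1$. Letting $\varepsilon\to0$ yields~\eqref{eq:junction},
  and~\textbf{(1)} is proved.

  The sequence $(u^h)$ is itself an $L$--approximation for
  $(\zeta,u_o)$. Indeed, \eqref{eq:lim1} and~\eqref{eq:lim2}
  give~\ref{A1} and~\ref{A2}, and the expression in~\ref{A3} is
  zero. A second application of Proposition~\ref{prop:limit}
  proves~\textbf{(2)}.
\end{proof}

\subsection{Proof Relative to Section~\ref{sec:appl}}
\label{sub:entropy}

Only here do we use the classical theory of the homogeneous
system~\eqref{eq:cl}. For states near $\bar u$ it provides the
following facts, see~\cite{Glimm,Lax} and~\cite[Chapters~8
and~9]{Dafermos}.
\begin{enumerate}[label=\textbf{(R.\arabic*)},leftmargin=4em]
\item\label{R1} The Riemann problem with data $u^-,u^+$ has a
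  self-similar weak solution $R(u^-,u^+;x/t)$, which satisfies the
  entropy inequality and has one wave for each family. The vector
  $E(u^-,u^+)$ of the signed wave sizes is of class $\Ck2$, with norm
  comparable to $\norm{u^+-u^-}$. In a genuinely nonlinear family,
  rarefactions have positive size and shocks have negative size. Sizes
  add up when a rarefaction is cut in two.
\item\label{R2}
  $\norm{E(u^-,u^+)-E(u^-,\omega)-E(\omega,u^+)} \le
  \Oo\sum\abs{E_\alpha(u^-,\omega)\,E_\beta(\omega,u^+)}$, where the
  sum runs over $\alpha\ge\beta$ and omits the pairs of rarefactions
  of the same family.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
  Constants may now depend also on $\eta$. Near $\bar u$, the flux is
  invertible. As in~\cite{AGG,CGH}, set
  $\Phi_j=f^{-1}\circ(f+\Xi_j)$. From~\eqref{eq:Xi} and
  $D\Phi_j=Df(\Phi_j)^{-1}(Df+D\Xi_j)$ we get
  $\norm{\Phi_j-\mathrm{Id}}_{\Ck1(\cB)}\le\Oo\,a_{j,0}$. Reduce $r$
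  and $\delta$ so that~\ref{R1} and~\ref{R2} apply below, with wave
  speeds obeying the bounds in~\eqref{eq:speeds}.

  \smallskip\noindent\textbf{Step 1: The waves.}
  Replace~\eqref{eq:waves} by the zero wave $\Phi_j(u_j)-u_j$, still
  of strength $a_{j,0}$, and by the waves of
  $R(\Phi_j(u_j),u_{j+1};\cdot)$, whose strengths are the moduli of
  their sizes. A rarefaction that contains the speed $\theta$ is cut
  there into a moving and a staying wave. Let
  $\omega_j=R(\Phi_j(u_j),u_{j+1};\theta)$ be the state between the
  moving and the staying waves of this fan. We keep~\eqref{eq:step},
  where now
  \[
    m_j=u_{j+1}-\omega_j\ \mbox{ if }\theta>0\,,
    \qquad
    m_j=\omega_j-\Phi_j(u_j)\ \mbox{ if }\theta<0\,.
  \]
  Record the strengths of the shocks and of the rarefactions of a
  family in separate entries of $a$. Omit from $Q$ and from $\cD$ the
  pairs of rarefactions of the same family.

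  \smallskip\noindent\textbf{Step 2: Stability.} By~\ref{R1},
  $E(u^-,u^+)=G(u^-,u^+)\,(u^+-u^-)$ for a Lipschitz continuous matrix
  $G$. Together with the bound on $\Phi_j-\mathrm{Id}$, this gives for
  $\theta>0$
  \begin{align*}
    E\bigl(\Phi_j(u_j'),\Phi_j(u_j)\bigr)
    &=E(\omega_{j-1},u_j)+\Oo\,a_{j,0}\,M_{j-1}\,,
    \\
    E\bigl(\Phi_j(u_j),u'_{j+1}\bigr)
    &=E\bigl(\Phi_j(u_j),\omega_j\bigr)\,,
  \end{align*}
  and for $\theta<0$
  \begin{align*}
    E\bigl(\Phi_j(u_j'),u_{j+1}\bigr)
    &=E(\omega_j,u_{j+1})+\Oo\,a_{j,0}\,M_j\,,
    \\
    E(u_{j+1},u'_{j+1})
    &=E\bigl(\Phi_{j+1}(u_{j+1}),\omega_{j+1}\bigr)
      +\Oo\,a_{j+1,0}\,M_{j+1}\,.
  \end{align*}
  In each case, the two main terms on the right list the waves that
  stay at $j$ and those that arrive from $j^*$. By~\ref{R2}, the new
  sizes $E(\Phi_j(u_j'),u'_{j+1})$ equal the sum of these two terms,
  up to errors whose total over $j$ is $\Oo\,\cD$. Positive parts,
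  negative parts and moduli are subadditive, so Lemma~\ref{lem:inter}
  holds.

  Cutting a rarefaction changes none of $V$, $Q$ and $F$. In the proof
  of~\eqref{eq:drop}, the only new case is that of two waves of the
  same family at the same node. These are the two parts of a
  rarefaction, a pair omitted from $Q$ and $\cD$. Hence
  Lemma~\ref{lem:stab} holds with the same proof.

  \smallskip\noindent\textbf{Step 3: The limit.} Integrate the
  conservation law for $R$ over
  $[0,1]\times[-\hat\lambda,\hat\lambda]$. This gives
  $\int_{-\hat\lambda}^{\hat\lambda}\sgn(\theta)\,m_j\dd\theta
  =f(u_{j+1})-f(\Phi_j(u_j))$, which is the equality
  in~\eqref{eq:means}. The inequality in~\eqref{eq:means} holds
  because each wave of $R$ moves entirely for $\theta$ in an interval
  of length $c$. So the proof of Proposition~\ref{prop:scheme} is
  unchanged.

  Let $H_j$ be the increment of $\eta$ in the cell modified by
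  $m_j$. Then $\abs{H_j}\le\Oo\,M_j$ and
  \[
    H_j=\eta(\omega_j)-\eta(u_{j+1})\ \mbox{ if }\theta>0\,,
    \qquad
    H_j=\eta(\omega_j)-\eta\left(\Phi_j(u_j)\right)+\Oo\,a_{j,0}
    \ \mbox{ if }\theta<0\,.
  \]
  The entropy inequality for $R$, integrated over the same rectangle,
  yields
  \[
    h\,\overline{H}{}_j^k+\tau\bigl(\psi(u_{j+1}^k)-\psi(u_j^k)\bigr)
    \le C\,\tau\,a_{j,0} \,.
  \]
  Choose $(\theta_k)$ so that Lemma~\ref{lem:random} applies also to
  $H_j^k$. For a test function $\phi\ge0$, the computation used
  for~\ref{A3} gives
  \[
    -\iint\bigl(\eta(U^h)\,\partial_t\phi
    +\psi(U^h)\,\partial_x\phi\bigr)\dd x\dd t
    \le C\iint\phi\dd\|D\zeta^h\|\dd t+o(1) \,.
  \]
  The integral on the right is at most
  $\iint\phi(t,[x]_h)\dd\nu(x)\dd t$, which tends to
  $\iint\phi\dd\nu\dd t$. The inequality therefore passes to the limit
  in both applications of Proposition~\ref{prop:limit} made in the
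  proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
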